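\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}\usetikzlibrary{arrows,automata,positioning}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^\omega}
\newcommand{\leJ}{\leq_{\mathcal J}}
\newcommand{\eqJ}{\mathrel{\mathcal J}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\NL}{\textsc{NLogSpace}}

\title{On Regular Representatives of Equivalence Relations\\ Defined by B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An equivalence relation on finite words that is recognised by a synchronous
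  automaton always has a regular set of representatives. Over infinite words
  this can fail, as Kuske and Lohrey observed, although Kaiser, Rubin and
  B\'ar\'any proved that it holds when there are countably many classes. We
  determine exactly when it holds. An $\omega$-automatic equivalence relation
  has an $\omega$-regular set of representatives if and only if it is smooth,
  that is, it has a Borel complete invariant. Otherwise, a substitution of words
  for bits embeds eventual equality into it. Deciding which case occurs is
  \PSpace-complete for B\"uchi automata and \NL-complete for deterministic
  parity automata. It follows that every $\omega$-automatic linear order has an
  injective presentation. In contrast, we show that it is undecidable whether an
  arbitrary $\omega$-automatic structure has one.
\end{abstract}

\section{Introduction}

\paragraph{Context}
An automatic presentation describes an infinite structure by finite automata.
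Elements are named by words, and each relation is recognised by an automaton
that reads several names synchronously~\cite{BG04}. An element may have many
names, so one of these automata recognises the equivalence relation ``names the
same element''. The presentation is \emph{injective} if this relation is
equality. For finite words, one obtains an injective presentation by keeping the
length-lexicographically least name of each element.

\paragraph{Representatives of Infinite Words}
Uncountable structures need infinite names, and an equivalence class of infinite
words need not have a least element. Kuske and Lohrey~\cite{KL06} showed that
the relation $E_0$ of eventual equality of binary words has no $\omega$-regular
set of representatives. Hjorth, Khoussainov, Montalb\'an and Nies~\cite{HKMN08}
then found an $\omega$-automatic structure with no injective presentation at
all. On the positive side, Kaiser, Rubin and B\'ar\'any~\cite{KRB08} took up the
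question of which $\omega$-automatic structures have an injective presentation,
and settled the countable case: an $\omega$-automatic equivalence relation with
countably many classes has an $\omega$-regular set of representatives.

For uncountably many classes, two questions remain. The first concerns a given
presentation: when can it be made injective by selecting a regular set of names?
The second concerns the structure: when does it have some injective
presentation? To our knowledge, neither a characterisation nor a decision
procedure was known for either of them.

\paragraph{Smoothness}
The first question has an obvious necessary condition. If representatives can be
chosen regularly, then sending each word to its representative is a Borel map
whose fibres are the classes. Relations that admit such a map are called
\emph{smooth}. Smoothness says nothing about finite memory. For general Borel
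relations it does not even guarantee a Borel set of
representatives~\cite[Lemma~6.2]{Kan06}. Our main result is that for relations
given by automata, it is nevertheless sufficient.

\paragraph{Contributions}
We prove that:
\begin{enumerate}
\item an $\omega$-automatic equivalence relation has an $\omega$-regular set of
  representatives if and only if it is smooth, and such a set can then be
  computed (Theorem~\ref{thm:main});
\item otherwise, there are finite words $u,v_0,v_1$ such that
  $\alpha\mapsto uv_{\alpha[0]}v_{\alpha[1]}\cdots$ embeds $E_0$ into it
  (Theorem~\ref{thm:main});
\item deciding which case holds is \PSpace-complete for B\"uchi automata and
  \NL-complete for deterministic parity automata
  (Corollary~\ref{cor:complexity});
\item every $\omega$-automatic linear order has an injective presentation, as
  does every $\omega$-automatic structure with a definable partial order whose
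  antichains are countable (Theorem~\ref{thm:orders});
\item it is undecidable whether the structure given by an $\omega$-automatic
  presentation has some injective presentation (Theorem~\ref{thm:undec}).
\end{enumerate}
Thus the first question has a complete and effective answer, while the second
has no effective answer.

\paragraph{Related Work}
The Glimm--Effros dichotomy of Harrington, Kechris and Louveau~\cite{HKL90} says
that a Borel equivalence relation is either smooth or continuously embeds $E_0$.
Items 1 and 2 form a finite-state version of it, with a stronger conclusion in
each case. Our proof does not use their theorem. Borel linear quasi-orders were
studied by Harrington, Marker and Shelah~\cite{HMS88}, and the category argument
behind item 4 is classical.

The closest result is that of~\cite{KRB08}, which item 1 contains, since a
Borel relation with countably many classes is smooth. From~\cite{KL06,KRB08} we
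borrow the technique of padding factors with idempotents and shuffling them to
obtain uncountably many words. The uniformisation theorem for $\omega$-regular
relations~\cite{Sie75} is also related. It picks an element in the class of each
word, but equivalent words may receive different elements. Most of our work goes
into making the choice independent of the word. The marker blocks that we use
for this purpose are modelled on the synchronising words of sofic
shifts~\cite{LM95}.

\paragraph{Outline}
Section~\ref{sec:prelims} contains the definitions and the known results that we
use. Section~\ref{sec:sections} shrinks every class to a countable set.
Section~\ref{sec:main} proves the characterisation and derives the decision
procedures. Section~\ref{sec:structures} treats injective presentations.

\section{Equivalence Relations and Automata}
\label{sec:prelims}

Alphabets are finite, positions start at $0$, and ``countable'' includes finite.
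The factor of $x$ on the positions $m,\dots,n-1$ is written $x[m,n)$. For words
$u,v$ of the same finite or infinite length, $u\otimes v$ is the word of pairs
$(u[i],v[i])$. We write $x\sim y$ if the infinite words $x$ and $y$ differ in
finitely many positions. The restriction of $\sim$ to $\Cantor$ is $E_0$.

\subsection{\texorpdfstring{$\omega$}{omega}-Automatic Equivalence Relations}

A relation $R$ on infinite words is \emph{$\omega$-regular} if
$\{x\otimes y\mid (x,y)\in R\}$ is accepted by a B\"uchi automaton, and likewise
for other arities. By B\"uchi's theorem, these are effectively the relations
definable in monadic second-order logic (MSO). In definitions we may therefore
quantify over positions, sets of positions and infinite words.

\begin{definition}
  An \emph{$\omega$-automatic equivalence relation} is an $\omega$-regular
  equivalence relation $E$ on an $\omega$-regular set $L\subseteq\Sigma^\omega$.
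  A \emph{transversal} of $E$ is a subset of $L$ that contains exactly one word
  of each class. A \emph{complete invariant} is a map $f:L\to\Gamma^\omega$, for
  some alphabet $\Gamma$, such that $x\mathrel{E}y$ iff $f(x)=f(y)$. The
  relation $E$ is \emph{smooth} if it has a Borel complete invariant.
\end{definition}

\begin{example}\label{ex:agree}
  For binary words, declare $y\otimes z$ and $y'\otimes z'$ equivalent if $y=y'$
  and either both or neither of $z,z'$ agree with $y$ in infinitely many
  positions. There are uncountably many classes, and uncountably many of them
  are uncountable. The class of $1^\omega\otimes1^\omega$ has no
  lexicographically least element. Still, the words $y\otimes y$ and
  $y\otimes\bar y$, where $\bar y$ is the bitwise complement of $y$, form an
  $\omega$-regular transversal.
\end{example}

\begin{definition}
  For words $u,v_0,v_1$ with $|v_0|=|v_1|>0$, let
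  $\theta_{u,v_0,v_1}(\alpha)=uv_{\alpha[0]}v_{\alpha[1]}\cdots$ for
  $\alpha\in\Cantor$. Such a map $\theta$ is a \emph{substitutive embedding} of
  $E_0$ into $E$ if, for all $\alpha,\beta$, we have
  $\theta(\alpha)\mathrel{E}\theta(\beta)$ iff $\alpha\sim\beta$.
\end{definition}

\subsection{Technical Properties}

\paragraph{Semigroups}
We refer to~\cite{PP04} for the following facts. From an $\omega$-regular
$K\subseteq\Gamma^\omega$, one can compute a morphism $h$ from $\Gamma^+$ onto a
finite semigroup $S$ that \emph{recognises} $K$. This means that membership of
$w_0w_1\cdots$ in $K$ depends only on the sequence $h(w_0),h(w_1),\dots$. We can
thus speak of \emph{accepted} sequences of elements of $S$. Acceptance is not
affected by multiplying together finite groups of consecutive terms.

An infinite set $\pi\subseteq\N\setminus\{0\}$ is \emph{homogeneous} for $h$ and
$x$ if $h(x[m,n))$ has the same value for all $m<n$ in $\pi$. This value is
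idempotent. By Ramsey's theorem, every infinite set of positions has a
homogeneous subset.

For a finite semigroup $T$, let $T^1$ be $T$ with an identity adjoined. We write
$s\leJ t$ if $s\in T^1tT^1$, and $s\eqJ t$ if $s\leJ t\leJ s$.

\begin{proposition}[\cite{PP04}]\label{prop:green}
  Let $T$ be a finite semigroup.
  \begin{enumerate}[(i)]
  \item If $g,g'$ are idempotents and $g\eqJ g'$, then $g=aa'$ and $g'=a'a$ for
    some $a,a'\in T$.
  \item If $a\in T^1$, $t\in T$ and $at\eqJ t$, then $t\in T^1at$.
  \end{enumerate}
\end{proposition}

\paragraph{Regular Relations}
We need two results on $\omega$-regular binary relations.

\begin{proposition}[\cite{Sie75}]\label{prop:unif}
  From an $\omega$-regular relation $R$, one can compute a function with the
  same domain whose graph is $\omega$-regular and contained in $R$.
\end{proposition}

\begin{proposition}[{\cite[Lemma~2.4]{KL06}}]\label{prop:KL}
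  If $R$ is $\omega$-regular and $\{y\mid(x,y)\in R\}$ is countable, then this
  set meets only finitely many classes of $\sim$.
\end{proposition}

\paragraph{Topology}
All $\omega$-regular relations are Borel, and a function between Borel sets of
words is Borel if its graph is~\cite[14.12]{Kec95}. We also use the topological
zero-one law and Mycielski's theorem.

\begin{proposition}[{\cite[8.47 and 19.1]{Kec95}}]\label{prop:baire}
  \leavevmode
  \begin{enumerate}[(i)]
  \item A Borel subset of $\Gamma^\omega$ closed under $\sim$ is meagre or
    comeagre.
  \item If $A\subseteq\Cantor\times\Cantor$ is meagre, then there is an
    uncountable subset of $\Cantor$ in which no two distinct elements are
    related by $A$.
  \end{enumerate}
\end{proposition}

Applying (i) to each output position, we see that a Borel map
$\Cantor\to\Gamma^\omega$ that is constant on the classes of $E_0$ is constant
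on a comeagre set. Since these classes are countable, $E_0$ is not smooth.

\section{Countable Sections}
\label{sec:sections}

Throughout this section, $E$ is an $\omega$-automatic equivalence relation on
$L\subseteq\Sigma^\omega$. It is not assumed to be smooth.

\begin{theorem}\label{thm:section}
  One can compute an $\omega$-regular set $Y\subseteq L$ whose intersection with
  every class of $E$ is nonempty and countable.
\end{theorem}

Here is the idea. Given $x$, we build a word in its class one piece at a time,
each piece being determined by the previous one. The rule that produces the next
piece is defined from $x$. We arrange that equivalent words define the same rule
from some position on. All the words built for one class then eventually obey a
single rule, so there are only countably many of them.

\subsection{Hereditary Properties of Chains}

A \emph{block} is a nonempty finite word over $\Sigma$ together with a starting
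position, so that it occupies an interval of $\N$. An infinite word
\emph{contains} a block if it carries that finite word on that interval. If $b$
is a block and $v,w$ are possibly empty words, then $vbw$ is the block obtained
by writing $v$ just before $b$ and $w$ just after it.

A \emph{chain} is an infinite set of blocks occupying pairwise disjoint
intervals, and a \emph{subchain} is an infinite subset of a chain. Two sets of
blocks \emph{eventually agree} if, for some $m$, they have the same blocks
starting at or after $m$.

We identify a set of disjoint blocks with the infinite word that shows their
letters, flags their starting positions, and has a blank $\square$ elsewhere. A
family $(G_x)_{x\in\Sigma^\omega}$ of sets of blocks is \emph{regular} if
$\{(x,\{b\})\mid b\in G_x\}$ is $\omega$-regular. A property $\Psi(x,W)$ of a
word $x$ and a chain $W$ is \emph{hereditary} if it is preserved when $W$ is
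replaced by a subchain.

\begin{lemma}\label{lem:trace}
  From an $\omega$-regular hereditary property $\Psi$, one can compute a regular
  family $(G_x)$ such that, for every $x$ and every chain $W$,
  \begin{equation}\label{eq:trace}
    \Psi(x,W')\text{ holds for some subchain $W'$ of $W$}
    \iff W\cap G_x\text{ is infinite.}
  \end{equation}
  If $\Psi(x,\cdot)$ and $\Psi(y,\cdot)$ hold for the same chains, then $G_x$
  and $G_y$ eventually agree.
\end{lemma}

\begin{proof}
  Let $h$ recognise $\Psi$, and put $h_\square(v)=h(v\otimes\square^{|v|})$.
  Homogeneity is expressible in MSO. By Proposition~\ref{prop:unif}, there is an
  $\omega$-regular function that assigns to each $x$ a set
  $\{n_0<n_1<\cdots\}$ homogeneous for $h_\square$ and $x$. Let
  $s=h_\square(x[0,n_0))$ and $e=h_\square(x[n_0,n_1))$.

  Consider a block $b$ starting at or after $n_1$. Its \emph{hull} is the least
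  interval $[n_i,n_j)$ that covers it. Let $\tau(b)$ be the image under $h$ of
  the factor of $x\otimes\{b\}$ on the hull. We let $G_x$ consist of those
  blocks $b$ for which the sequence $s,e,\tau(b),e,\tau(b),\dots$ is accepted.
  This is an MSO definition.

  Call a chain \emph{uniform} if its blocks start at or after $n_1$, have the
  same value $\tau$, and have hulls separated by nonempty gaps. Every chain has
  a uniform subchain. If $W'$ is uniform, cutting $x\otimes W'$ at $n_0$ and at
  the endpoints of the hulls gives the sequence $s,e,\tau,e,\tau,\dots$. Hence
  $W'\subseteq G_x$ iff $\Psi(x,W')$ holds. For the left-to-right direction
  of~\eqref{eq:trace}, take a uniform subchain of $W'$ and use heredity. For the
  converse, take a uniform subchain of $W\cap G_x$.

  If $G_x$ and $G_y$ do not eventually agree, then one of $G_x\setminus G_y$ and
  $G_y\setminus G_x$ has blocks starting arbitrarily late, and so contains a
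  chain. By~\eqref{eq:trace}, some subchain of it satisfies exactly one of
  $\Psi(x,\cdot)$ and $\Psi(y,\cdot)$.
\end{proof}

We call $(G_x)$ the \emph{trace} of $\Psi$.

\subsection{Markers and Paths}

For $x\in L$, let
\[
  D_x=\{z\in\Sigma^\omega\mid z\sim y\text{ for some $y$ with }x\mathrel{E}y\}.
\]
This set is nonempty, is closed under $\sim$, and depends only on the class of
$x$. We define three properties of a chain $W$ in turn, each with its trace.
\begin{itemize}
\item $\Psi_1(x,W)$: some $z\in D_x$ contains all blocks of $W$. The trace is
  $(P_x)$.
\item $\Psi_2(x,W)$: some $z\notin D_x$ contains all blocks of $W$ and is such
  that, for all but finitely many $b\in W$ and every later $b'\in W$, the block
  of $z$ from the start of $b$ to the end of $b'$ is in $P_x$. The trace is
  $(U_x)$.
\item $\Psi_3(x,W)$: the blocks $b\in W$ can be extended to pairwise disjoint
  blocks $v_b\,b\,w_b$ so that, for all but finitely many $b$, we have
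  $v_b\,b\in P_x$ and $b\,w_b\in P_x$ but $v_b\,b\,w_b\notin P_x$. The trace is
  $(V_x)$.
\end{itemize}
All three are hereditary and MSO-definable. For $\Psi_3$, one quantifies over
the chain of extended blocks.

Informally, $P_x$ consists of the blocks that can recur in a word of $D_x$. The
blocks of $U_x$ do not force membership in $D_x$ by recurring, and the blocks of
$V_x$ are those at which two members of $P_x$ cannot safely be glued. A
\emph{marker} for $x$ is a block outside $U_x\cup V_x$.

\begin{lemma}\label{lem:invariant}
  If $x\mathrel{E}y$, then $P_x$ and $P_y$ eventually agree, and so do the sets
  of markers for $x$ and for $y$.
\end{lemma}

\begin{proof}
  As $D_x=D_y$, Lemma~\ref{lem:trace} gives the first claim. The properties
  $\Psi_2$ and $\Psi_3$ allow finitely many exceptions, so they are unchanged if
  $P_x$ is replaced by a set that eventually agrees with it. Thus
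  Lemma~\ref{lem:trace} applies to them as well.
\end{proof}

\begin{definition}
  A \emph{link} for $x$ is a triple $(b,w,c)$, where $b$ and $c$ are markers for
  $x$, the block $c$ comes after $b$, the possibly empty word $w$ fills the gap
  between them, and $bwc\in P_x$. A \emph{path} for $x$ is an infinite sequence
  $b_0,w_1,b_1,w_2,\dots$ in which every $(b_k,w_{k+1},b_{k+1})$ is a link. A
  word \emph{follows} the path if it contains all the blocks
  $b_kw_{k+1}b_{k+1}$.
\end{definition}

\begin{lemma}\label{lem:sound}
  Every word that follows a path for $x$ belongs to $D_x$.
\end{lemma}

\begin{proof}
  We first claim that there is an $m$ such that, whenever $b$ is a marker and
  $vbw$ starts at or after $m$,
  \begin{equation}\label{eq:glue}
    vb\in P_x\text{ and }bw\in P_x\quad\Longrightarrow\quad vbw\in P_x.
  \end{equation}
  Otherwise there are infinitely many pairwise disjoint counterexamples $vbw$.
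  Their middle blocks form a chain satisfying $\Psi_3$. By~\eqref{eq:trace},
  some of them are in $V_x$, although they are markers.

  Let $z$ follow a path. After dropping an initial part of the path, we may
  assume that $b_0$ starts at or after $m$. By~\eqref{eq:glue} and induction on
  $k$, the block $b_jw_{j+1}\cdots w_kb_k$ is in $P_x$ for all $j<k$. If
  $z\notin D_x$, then the chain $\{b_0,b_1,\dots\}$ satisfies $\Psi_2$ and
  therefore meets $U_x$. This is impossible, since it consists of markers.
\end{proof}

\begin{lemma}\label{lem:exists}
  For every $x\in L$, there is a path for $x$.
\end{lemma}

\begin{proof}
  We pick a word of $D_x$ whose long factors are as low as possible in the order
  $\leJ$, and show that these factors are eventually markers.

  \paragraph{Types}
  Let $h$ recognise $\{(y,z)\mid y\in L,\ z\in D_y\}$, with values in $S$. The
  map $H(v)=\{h(v\otimes w)\mid |w|=|v|\}$ is a morphism from $\Sigma^+$ to the
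  semigroup of subsets of $S$. Take $\{n_0<n_1<\cdots\}$ homogeneous for $H$ and
  $x$, with value $T$. Then $TT=T$, so $T$ is a subsemigroup of $S$. The
  relations $\leJ$ and $\eqJ$ below are those of $T$.

  A block is \emph{aligned} if it occupies an interval $[n_i,n_j)$, and it is a
  \emph{unit} block if $j=i+1$. The \emph{type} of an aligned block with letters
  $w$ is $h(x[n_i,n_j)\otimes w)\in T$. Every element of $T$ is the type of some
  block on every such interval.

  Let $g\in T$ be idempotent. The words whose unit blocks all have type $g$ lie
  either all inside or all outside $D_x$, by recognition and closure under
  $\sim$. In the first case we call $g$ \emph{winning}. We call $t\in T$
  \emph{viable} if $g\leJ t$ for some winning $g$. We record three facts.
  \begin{enumerate}[(a)]
  \item \emph{If a suffix of $z$ is a concatenation of aligned blocks of
      idempotent type $g$, then $z\in D_x$ iff $g$ is winning.} Replace each of
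    these blocks by unit blocks of type $g$, which preserves its type, and then
    modify a finite prefix.
  \item \emph{If $g,g'$ are idempotents, $g\eqJ g'$ and $g$ is winning, then so
      is $g'$.} Write $g=aa'$ and $g'=a'a$ by Proposition~\ref{prop:green}.
    Apply (a) twice to a word whose unit blocks have types $a,a',a,a',\dots$.
  \item \emph{A chain of aligned blocks of type $t$ has a subchain satisfying
      $\Psi_1$ iff $t$ is viable.} Suppose that $z\in D_x$ contains all blocks
    of a subchain. Among their starting positions, choose a set homogeneous for
    $h$ and $x\otimes z$. Its value lies in $tT^1$ and is winning by (a).
    Conversely, let $g=ata'$ be winning. Replacing $a,a'$ by $ga,a'g$, we may
    assume $a,a'\in T$. Take a subchain in which consecutive blocks are
    separated by at least two unit intervals. Fill each gap with a block of type
    $a'$ followed by a block of type $a$. By (a), the resulting word is in
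    $D_x$, whatever its prefix.
  \end{enumerate}

  Since $D_x\neq\varnothing$, Ramsey's theorem and (a) give a winning
  idempotent. Let $f$ be $\leJ$-minimal among the winning idempotents. Then
  \begin{equation}\label{eq:minimal}
    t\text{ viable and }t\leJ f\quad\Longrightarrow\quad t\eqJ f.
  \end{equation}
  For each $i$, choose a block $b_i$ of type $f$ on $[n_i,n_{i+1})$. Some word
  of $D_x$ contains all the $b_i$. Hence $b_ib_{i+1}\in P_x$ for all but
  finitely many $i$, since infinitely many exceptions would include a chain
  contradicting~\eqref{eq:trace}. It remains to show that all but finitely many
  $b_i$ are markers. Then $b_k,\varepsilon,b_{k+1},\varepsilon,\dots$ is a path
  for large $k$.

  \paragraph{Finitely many $b_i$ are in $U_x$}
  Otherwise, some subchain $\{b_i\mid i\in I\}$ satisfies $\Psi_2$, with a
  witness $z\notin D_x$. Shrink $I$ so that, for all $i<j$ in $I$, the block of
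  $z$ on $[n_i,n_{j+1})$ is in $P_x$ and the block of $z$ on $[n_i,n_j)$ has a
  fixed idempotent type $g$. The latter block begins with $b_i$, so $g\leJ f$.
  The former blocks have type $gf$, and we can form a chain out of them.
  By~\eqref{eq:trace} and (c), $gf$ is viable, and hence so is $g$. Now
  $g\eqJ f$ by~\eqref{eq:minimal}, so $g$ is winning by (b). Thus $z\in D_x$ by
  (a), a contradiction.

  \paragraph{Finitely many $b_i$ are in $V_x$}
  Otherwise, there are an infinite set $I$ and pairwise disjoint blocks
  $v_ib_iw_i\notin P_x$, for $i\in I$, with $v_ib_i\in P_x$ and $b_iw_i\in P_x$.
  We may assume that they start after $n_0$. Using~\eqref{eq:trace} twice,
  shrink $I$ so that some $z_1\in D_x$ contains all the $v_ib_i$ and some
  $z_2\in D_x$ contains all the $b_iw_i$.

  Extend $v_i$ to the left with letters of $z_1$, and $w_i$ to the right with
  letters of $z_2$, as little as needed to obtain an aligned block
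  $v_i'b_iw_i'$. Shrink $I$ again so that these blocks are disjoint and the
  types $a,a'\in T^1$ of $v_i',w_i'$ do not depend on $i$. Here the empty word
  has type $1$. By (c), the words $z_1$ and $z_2$ show that $af$ and $fa'$ are
  viable. By~\eqref{eq:minimal} we have $af\eqJ f$, so $f\in T^1af$ by
  Proposition~\ref{prop:green}. Therefore $fa'\leJ afa'$, and $afa'$ is viable.
  By (c), some word of $D_x$ contains infinitely many $v_i'b_iw_i'$, and hence
  infinitely many $v_ib_iw_i$. By~\eqref{eq:trace}, some $v_ib_iw_i$ is in
  $P_x$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:section}}

A block is \emph{live} for $x$ if it is the first block of a path for $x$. Order
the links $(b,w,c)$ leaving a given block $b$ by the end position of $c$, then
by the starting position of $c$, then lexicographically by $wc$. This is a
well-order. A path is \emph{greedy} if each of its links is the least one that
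leaves its first block and ends in a live block. Every live block starts exactly
one greedy path, and every tail of a greedy path is greedy. Define
\[
  Y=\{z\in L\mid z\text{ follows a greedy path for some $y$ with }
  y\mathrel{E}z\}.
\]
A path is described by an infinite word and a chain, so all these notions are
MSO-definable. Hence $Y$ is effectively $\omega$-regular. Let $C$ be the class
of a word $x$.

\paragraph{$Y\cap C$ is nonempty}
By Lemma~\ref{lem:exists}, there is a greedy path for $x$. A word $z'$ that
follows it is in $D_x$ by Lemma~\ref{lem:sound}, so $z'\sim z$ for some
$z\in C$. Then $z$ follows a tail of this path, and $z\in Y$.

\paragraph{$Y\cap C$ is countable}
Let $z\in C$ follow a greedy path for $y\in C$. By Lemma~\ref{lem:invariant},
there is an $m$ such that $x$ and $y$ have the same links leaving blocks that
start at or after $m$. Paths move to the right, so among those blocks $x$ and
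$y$ have the same live ones, and the same greedy paths start from them. Thus $z$
follows a greedy path for $x$. There are countably many greedy paths for $x$,
one for each live block, and each is followed by finitely many words.\qed

\section{Transversals and Smoothness}
\label{sec:main}

We now pass from countably many representatives to one. We cover
$\Sigma^\omega$ by countably many regular sets, called cells. If every class
meets every cell in a finite set, a choice is easy to make. Otherwise, an
infinite intersection yields a copy of $E_0$.

\begin{lemma}\label{lem:countable}
  Let $F$ be an $\omega$-automatic equivalence relation on $Y$ whose classes are
  countable. One can compute an $\omega$-regular set $X\subseteq Y$ such that
  either $X$ is a transversal of $F$, or there is a substitutive embedding of
  $E_0$ into $F$.
\end{lemma}

\begin{proof}
  Let $h$ recognise $F$, with values in $S$, and put $\varphi(v)=h(v\otimes v)$.
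  For $u\in\Sigma^+$ and an idempotent $e\in S$ with $\varphi(u)e=\varphi(u)$,
  the \emph{cell} $Z(u,e)$ is the language $u\,(\varphi^{-1}(e))^\omega$. By
  Ramsey's theorem, every infinite word is in a cell. Well-order the pairs
  $(u,e)$ by the length of $u$, then lexicographically by $u$, then by a fixed
  order on $S$.

  Let $X$ be the set of $y\in Y$ that are lexicographically least in
  $[y]_F\cap Z(u,e)$, where $(u,e)$ is the least pair for which this
  intersection is nonempty. This is an MSO definition. If every class has finite
  intersection with every cell, then $X$ is a transversal. So assume that
  $C\cap Z(u,e)$ is infinite for some class $C$.

  \paragraph{Two interchangeable factors}
  By Proposition~\ref{prop:KL}, the set $C\cap Z(u,e)$ contains $|S|+2$ distinct
  words that are pairwise related by $\sim$. Cut each of them into $u$ followed
  by factors in $\varphi^{-1}(e)$. Choose $n$ such that all these words agree
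  from position $n$ on, and each has completed at least one such factor before
  $n$. To each word, associate the image in $S^1$ of the part between $n$ and
  its last cut at or before $n$. Two distinct words $z,z'$ receive the same
  element $a$.

  Let $n'>n$ be the next cut of $z$, and put $p=z[|u|,n')$ and $p'=z'[|u|,n')$.
  We have $\varphi(p)=e$ and $a\,\varphi(z[n,n'))=e$. As $z$ and $z'$ agree from
  $n$ on, also $\varphi(p')=e\,a\,\varphi(z[n,n'))=e$. Moreover $z=upt$ and
  $z'=up't$ for some $t\in(\varphi^{-1}(e))^\omega$, so $p\neq p'$. Since
  $(z,z)$ and $(z,z')$ are in $F$, both of the following sequences are accepted:
  \begin{equation}\label{eq:accepted}
    \varphi(u),e,e,\dots\qquad\text{and}\qquad
    \varphi(u),h(p\otimes p'),e,e,\dots
  \end{equation}

  \paragraph{The embedding}
  Let $v_0=ppp$, $v_1=pp'p$ and $\theta=\theta_{u,v_0,v_1}$. The map $\theta$ is
  injective. Put $d_{ij}=h(v_i\otimes v_j)$. Then $d_{00}=d_{11}=e$, and
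  $ed_{ij}=d_{ij}e=d_{ij}$ for all $i,j$.

  By the first sequence in~\eqref{eq:accepted}, every $\theta(\alpha)$ is in
  $Y$. By the second one and the equality $\varphi(u)e=\varphi(u)$, we have
  $\theta(\alpha)\mathrel{F}\theta(\beta)$ whenever $\beta$ arises from $\alpha$
  by changing one $0$ into a $1$. By symmetry and transitivity,
  $\alpha\sim\beta$ implies $\theta(\alpha)\mathrel{F}\theta(\beta)$.

  Conversely, suppose that $\theta(\alpha)\mathrel{F}\theta(\beta)$ and that
  $\alpha,\beta$ differ in infinitely many positions. Let $i_0,i_1,\dots$ be the
  bits of $\alpha$ at those positions. Absorbing each factor $e$ into the next
  $d_{01}$ or $d_{10}$, we find that the sequence
  \[
    \varphi(u),\ d_{i_0,1-i_0},\ d_{i_1,1-i_1},\ \dots
  \]
  is accepted. Let $\alpha'=(01)^\omega$. For $\gamma\in\Cantor$, obtain
  $\beta_\gamma$ from $\alpha'$ by flipping the bit at position
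  $4k+2\gamma[k]+i_k$ for every $k$. That bit of $\alpha'$ equals $i_k$, so
  $\theta(\alpha')\otimes\theta(\beta_\gamma)$ gives the same accepted sequence.
  The words $\theta(\beta_\gamma)$ are pairwise distinct and all lie in the
  class of $\theta(\alpha')$. This contradicts the countability of that class.
\end{proof}

\begin{theorem}\label{thm:main}
  For an $\omega$-automatic equivalence relation $E$, the following are
  equivalent:
  \begin{enumerate}[(1)]
  \item $E$ has an $\omega$-regular transversal;
  \item $E$ has a complete invariant with an $\omega$-regular graph;
  \item $E$ has a Borel transversal;
  \item $E$ is smooth;
  \item there is no substitutive embedding of $E_0$ into $E$.
  \end{enumerate}
  When they hold, an automaton for a transversal can be computed from an
  automaton for $E$.
\end{theorem}

\begin{proof}
  For a transversal $X$, the set $E\cap(L\times X)$ is the graph of a complete
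  invariant. This gives (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4). Since
  $\omega$-regular relations are Borel, we have (1)$\Rightarrow$(3) and
  (2)$\Rightarrow$(4). Composing a substitutive embedding with a Borel complete
  invariant would make $E_0$ smooth, so (4)$\Rightarrow$(5).

  Assume (5). Take $Y$ from Theorem~\ref{thm:section} and apply
  Lemma~\ref{lem:countable} to $F=E\cap(Y\times Y)$. A substitutive embedding
  into $F$ takes its values in $Y$, so it would also be one into $E$. Hence the
  computed set $X$ is a transversal of $F$. As $Y$ meets every class of $E$, the
  set $X$ is a transversal of $E$.
\end{proof}

Condition (5) can be read off a deterministic automaton. We use complete
deterministic parity automata with priorities on transitions. A run is accepting
if the largest priority that occurs infinitely often is even. An arrow labelled
$w:k$ denotes a run on $w$ whose largest priority is $k$.

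\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[->,>=stealth',auto,node distance=2.6cm,thick]
    \node[state,initial,initial text={}] (i) {$q_0$};
    \node[state,right=of i] (q) {$q$};
    \node[state,right=of q] (r) {$r$};
    \path (i) edge node {$u\otimes u$} (q)
          (q) edge[loop above] node {$v_0\otimes v_0:k_1$} (q)
          (q) edge[loop below] node {$v_1\otimes v_1:k_1$} (q)
          (q) edge node {$v_0\otimes v_1$} (r)
          (r) edge[loop above] node {$v_0\otimes v_0:k_2$} (r)
          (r) edge[loop below] node {$v_1\otimes v_1:k_2$} (r)
          (r) edge[loop right] node {$v_0\otimes v_1:k_3$} (r);
  \end{tikzpicture}
  \caption{The forbidden pattern. Here $q_0$ is the initial state,
    $|v_0|=|v_1|>0$, the priorities $k_1,k_2$ are even, and $k_3>k_2$ is odd.
    The three states need not be distinct.}
  \label{fig:pattern}
\end{figure}

\begin{theorem}\label{thm:pattern}
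  Let $\mathcal A$ be a deterministic parity automaton recognising an
  equivalence relation $E$. Then $E$ has an $\omega$-regular transversal if and
  only if $\mathcal A$ does not contain the pattern of Figure~\ref{fig:pattern}.
\end{theorem}

\begin{proof}
  $\Rightarrow$ Suppose that the pattern occurs, and let
  $\theta=\theta_{u,v_0,v_1}$. Every $\theta(\alpha)$ is in $L$, because $k_1$
  is even. Changing one $0$ of $\alpha$ into a $1$ preserves the class of
  $\theta(\alpha)$, because $k_2$ is even. So if $E$ had a Borel complete
  invariant $f$, then $f\circ\theta$ would be constant on the classes of $E_0$.
  It would then be constant on an intersection $\bigcap_nO_n$ of dense open
  sets.

  We build $\alpha,\beta\in\bigcap_nO_n$ by extending two prefixes of equal
  length. At stage $n$, append a common word to both so that all extensions of
  the first lie in $O_n$. Append another common word so that all extensions of
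  the second lie in $O_n$. Then append $0$ to the first and $1$ to the second.
  On $\theta(\alpha)\otimes\theta(\beta)$, the automaton reaches $r$, then uses
  only the three loops at $r$, and takes the loop of priority $k_3$ infinitely
  often. It rejects, although $f(\theta(\alpha))=f(\theta(\beta))$. Hence $E$ is
  not smooth and has no $\omega$-regular transversal.

  $\Leftarrow$ Suppose that $E$ has no $\omega$-regular transversal. By
  Theorem~\ref{thm:main}, there is a substitutive embedding
  $\theta_{u,v_0,v_1}$. Let $\sigma$ be the substitution $0\mapsto v_0$,
  $1\mapsto v_1$. For nonempty binary words $w,w'$ of equal length, let
  $\mu(w,w')$ record, for each state, the state reached and the largest priority
  seen on reading $\sigma(w)\otimes\sigma(w')$. This is a morphism into a finite
  semigroup. Choose $m\geq1$ such that all $m$th powers in this semigroup are
  idempotent.

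  By the pigeonhole principle, there are binary words $p\neq p'$ of equal length
  with $\mu(p,p)=\mu(p',p')$. Put
  \[
    w_0=(p^m\,p^m\,p^m)^m,\qquad w_1=(p^m\,(p')^m\,p^m)^m.
  \]
  Then $\mu(w_0,w_0)=\mu(w_1,w_1)$ is an idempotent $e$, and $t=\mu(w_0,w_1)$ is
  an idempotent with $te=t$. Let $u'=u\sigma(w_0)$. Let $q$ be the state reached
  on $u'\otimes u'$, and let $r$ be the state to which $t$ sends $q$. Then $e$
  fixes $q$ and $r$, and $t$ fixes $r$.

  This gives the arrows of Figure~\ref{fig:pattern} for the words $u'$,
  $\sigma(w_0)$ and $\sigma(w_1)$. The priority $k_1$ is even since
  $w_0^\omega\sim w_0^\omega$. The priority $k_2$ is even since
  $w_0^\omega\sim w_0w_1w_0^\omega$. The priority $k_3$ is odd since
  $w_0^\omega\not\sim w_0w_1^\omega$. Finally, $t=te$ gives $k_3\geq k_2$, and
  hence $k_3>k_2$.
\end{proof}

\begin{corollary}\label{cor:complexity}
  Given an automaton that is promised to recognise an equivalence relation,
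  deciding whether this relation has an $\omega$-regular transversal is
  \NL-complete for deterministic parity automata and \PSpace-complete for
  nondeterministic B\"uchi automata.
\end{corollary}

\begin{proof}
  To find the pattern, guess $q$ and $r$, and then guess $u$ and
  $v_0\otimes v_1$ letter by letter. It suffices to store the current state and
  the largest priority of at most six runs. This takes logarithmic space, and
  \NL{} is closed under complement. A B\"uchi automaton has an equivalent
  deterministic parity automaton whose states and priorities have descriptions
  of polynomial size, and whose transitions are computable in polynomial
  space~\cite{Pit07}. Searching that automaton for the pattern gives the
  \PSpace{} bound.

  For the lower bounds, let $K\subseteq\{a,b\}^*$ be regular. We use words
  $w\#\alpha$ with $w\in\{a,b\}^*$ and $\alpha\in\Cantor$.

  First let $K$ be given by a deterministic finite automaton. On $K\#\Cantor$,
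  relate $w\#\alpha$ and $w'\#\beta$ if $w=w'$ and $\alpha\sim\beta$. A
  deterministic parity automaton for this relation is computable in logarithmic
  space. If $K$ is empty, the empty set is a transversal. If $w\in K$, then
  $\theta_{w\#,0,1}$ is a substitutive embedding. This is a reduction from the
  \NL-complete emptiness problem.

  Now let $K$ be given by a nondeterministic finite automaton. On
  $\{a,b\}^*\#\Cantor$, relate $w\#\alpha$ and $w'\#\beta$ if $w=w'$ and at
  least one of $w\in K$ and $\alpha\sim\beta$ holds. This equivalence relation
  has a B\"uchi automaton of polynomial size. If $K=\{a,b\}^*$, then
  $\{a,b\}^*\#0^\omega$ is a transversal. If $w\notin K$, then
  $\theta_{w\#,0,1}$ is a substitutive embedding. This is a reduction from the
  \PSpace-complete universality problem.
\end{proof}

\section{Injective Presentations}
\label{sec:structures}

An \emph{$\omega$-automatic presentation} of a structure $\mathfrak A$ with
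finitely many relations is a surjection $\nu$ from an $\omega$-regular set $L$
onto the universe of $\mathfrak A$, under which equality and each relation have
$\omega$-regular preimages. It is given by automata for $L$ and for these
preimages, and it is \emph{injective} if $\nu$ is. Every relation that is
first-order definable without parameters has an $\omega$-regular
preimage~\cite{BG04}.

The preimage $E$ of equality is an $\omega$-automatic equivalence relation.
Restricting $\nu$ to an $\omega$-regular transversal of $E$ gives an injective
presentation, and Corollary~\ref{cor:complexity} decides whether this can be
done. For some structures it can always be done.

\begin{theorem}\label{thm:orders}
  Let $\mathfrak A$ have a partial order that is first-order definable without
  parameters and has no uncountable antichain. Then every $\omega$-automatic
  presentation of $\mathfrak A$ can be effectively restricted to an injective
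  one. In particular, every $\omega$-automatic linear order has an injective
  presentation.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main}, it suffices to rule out a substitutive embedding
  $\theta$ of $E_0$ into $E$. Given one, let
  \[
    A=\{(\alpha,\beta)\mid\nu(\theta(\alpha))<\nu(\theta(\beta))\}.
  \]
  This set is Borel and invariant under finite changes of $\alpha\otimes\beta$,
  so it is meagre or comeagre. Exchanging the coordinates is a homeomorphism
  that maps $A$ onto the set $A^{-1}$, which is disjoint from $A$. Hence both
  are meagre. The relation $E_0$ is meagre too. Applying
  Proposition~\ref{prop:baire}(ii) to $A\cup A^{-1}\cup E_0$ gives uncountably
  many words whose images under $\nu\circ\theta$ are pairwise distinct and
  incomparable, a contradiction.
\end{proof}

In general, a structure may have an injective presentation even though a given
presentation cannot be restricted to one. A set of cardinality continuum with no
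relations, presented as $\Cantor/E_0$, is an example. This freedom makes the
question about structures undecidable. The proof combines the Borel obstruction
used in~\cite{HKMN08} with the configuration graph of a Turing machine.

\begin{theorem}\label{thm:undec}
  It is undecidable, given an $\omega$-automatic presentation, whether the
  structure it presents has an injective $\omega$-automatic presentation.
\end{theorem}

\begin{proof}
  Let $M$ be a deterministic Turing machine with initial configuration $c_0$. We
  may assume that, if $M$ halts, it does so in a fixed configuration
  $c_h\neq c_0$ that has no successor. Let $Q$ be the set of configurations.
  Each has at most one successor, so $c_0$ and $c_h$ are in the same connected
  component of the configuration graph iff $M$ halts.

  For an equivalence relation $F$ on $\Cantor$, define a structure
  $\mathfrak A(M,F)$. Its universe is the disjoint union of $Q\times\Cantor$,
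  $\N$ and $\Cantor/F$. It has three binary relations:
  \begin{align*}
    \mathsf{step}&=\{((c,\alpha),(c',\alpha))\mid
                   c'\text{ is the successor of }c\},\\
    \mathsf{bit}&=\{((c_h,\alpha),n)\mid\alpha[n]=1\},\\
    \mathsf{class}&=\{((c_0,\alpha),[\alpha]_F)\mid\alpha\in\Cantor\}.
  \end{align*}
  Name $(c,\alpha)$ by $c\,\square^\omega\otimes\alpha$, name $n$ by
  $0^n10^\omega$, and name $[\alpha]_F$ by any of its members, using disjoint
  alphabets for the three parts. If $F$ is $\omega$-regular, this is an
  $\omega$-automatic presentation, computable from $M$. If $F$ also has an
  $\omega$-regular transversal, the presentation restricts to an injective one.
  We show that $\mathfrak A(M,E_0)$ has an injective presentation iff $M$ does
  not halt.

  \paragraph{If $M$ halts}
  Suppose that $M$ halts in $k$ steps and that $\nu$ is an injective
  presentation. The set $B=\nu^{-1}(\{c_0\}\times\Cantor)$ is $\omega$-regular,
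  as it names the domain of $\mathsf{class}$. Let $\iota:B\to\Cantor$ be the
  bijection that sends the name of $(c_0,\alpha)$ to $\alpha$. We have
  $\iota(y)[n]=1$ iff $(\nu(y),n)$ lies in the definable relation obtained by
  following $\mathsf{step}$ $k$ times and then $\mathsf{bit}$. For each $n$,
  this is a Borel condition on $y$. So $\iota$ has a Borel graph, and
  $\iota^{-1}$ is Borel. Since $\nu$ is injective, the preimage of
  $\mathsf{class}$ is the graph of a Borel function $f$ on $B$. Then
  $f\circ\iota^{-1}$ is a Borel complete invariant for $E_0$, which is
  impossible.

  \paragraph{If $M$ does not halt}
  Let $F$ have the classes $\{0^n1\gamma\mid n\in\N\}$ for $\gamma\in\Cantor$,
  with $0^\omega$ added to the class of $10^\omega$. This relation is
  $\omega$-regular and has the transversal $1\Cantor$. Like $E_0$, it has
  continuum many classes, all countably infinite. By the axiom of choice, there
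  is a bijection $\sigma$ of $\Cantor$ that maps the classes of $E_0$ onto those
  of $F$. Send $(c,\alpha)$ to $(c,\sigma(\alpha))$ when $c$ is in the component
  of $c_0$, send $[\alpha]_{E_0}$ to $[\sigma(\alpha)]_F$, and fix all other
  elements. As $c_h$ is outside that component, this is an isomorphism from
  $\mathfrak A(M,E_0)$ onto $\mathfrak A(M,F)$, which has an injective
  presentation.
\end{proof}

\end{document}
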